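\documentclass[a4paper,USenglish]{scrartcl}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\p}{\mathsf{P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\cne}{\mathsf{C_{\ne}}}
\newcommand{\pn}[1]{\textnormal{\textsc{#1}}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\ml}{\operatorname{ml}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\problem}[3]{\par\vspace{\topsep}
\noindent\fbox{\begin{minipage}{.85\textwidth}
\pn{#1}\\ \textbf{Input:} #2\\ \textbf{Problem:} #3
\end{minipage}}\par\vspace{\topsep}}

\title{Monomials in products of linear forms:\\
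Completeness in the counting hierarchy at optimal depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier, Malod and Mengel proved that deciding whether an arithmetic formula
has at least $k$ monomials is $\PP^\PP$-complete at depth four. We show that
it is $\PP^\PP$-complete at depth two, under logspace many-one reductions,
even for a product of sums of variables containing a single minus sign. For
monotone formulas we show that $\PP^\NP$-completeness holds at depth three.
Neither depth can be lowered unless $\PP^\NP=\PP$.
\end{abstract}

\section{Introduction}

The counting hierarchy has become a common source of upper bounds for
algebraic problems. Recent examples are Hilbert's Nullstellensatz~\cite{AGS26}
and the existential theory of the reals~\cite{Mei26}. Natural problems that
are complete for its higher levels are harder to find. Fournier, Malod and
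Mengel~\cite{FMM} gave one for the second level: the problem \pn{CountMon} of
deciding whether the polynomial computed by an arithmetic circuit has at least
$k$ monomials. They proved that it is $\PP^\PP$-complete, with hardness for
unbounded fan-in formulas of depth four, and that its monotone version is
$\PP^\NP$-complete, again using formulas of depth four. Mahajan, Rao and
Sreenivasaiah~\cite{MRS14} later studied the problem when each variable may be
read only a few times, and Chen and Fu~\cite{CF10} studied the coefficients of
multilinear monomials at depths two and three. To our knowledge, neither
completeness result was known at any depth below four.

In this paper we determine the depth at which each of them begins. Our main
result, Theorem~\ref{thm:main}, is that \pn{CountMon} is $\PP^\PP$-complete
for formulas
\[
 (X-X')\,L_1L_2\cdots L_s,
\]
where every $L_i$ is a sum of variables, with repetitions allowed. Thus the
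problem is as hard for a product of linear forms with unary coefficients as it
is for arbitrary circuits. The result is sharp in two ways. For formulas of
depth one, and for sums of products, the problem is in $\p$. If the one minus
sign is replaced by a plus sign, the problem is in $\PP$.

The reduction in~\cite{FMM} stores a hard instance in the coefficients of a
special family of monomials. It then \emph{adds} a polynomial that makes all
other candidate monomials appear, so that their number is known. We keep this
overall plan, but a product of linear forms leaves no room for the addition.
Its coefficients are, up to factorials, permanents of matrices with repeated
columns, and we have to know exactly how many of these exponentially many
permanents vanish. We achieve this with forms $L_i$ that are all congruent,
modulo a small prime $p$, to the sum of all variables. Their differences are
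arranged so that successive powers of $p$ in a coefficient carry out a
sequence of tests on the exponents. Outside the special family, a coefficient
is then either zero for a simple reason or has a $p$-adic valuation that we
can read off. Collecting all signs in one subtraction is in the spirit of
Curticapean's parity separation~\cite{Cur16}, which does this for a single
weighted count of perfect matchings.

We then consider monotone formulas. Theorem~\ref{thm:monotone} shows that
\pn{CountMon} is $\PP^\NP$-complete for monotone products of sums of
monomials. For the other shape of depth three, and hence for depth two, the
problem is in $\PP$.

The sums in our main theorem are long and contain repeated summands. For
linear forms with coefficients in $\{-1,0,1\}$ we obtain hardness only under
Turing reductions (Proposition~\ref{prop:turing}). We do not settle the case
of sums of length two, which includes the graph polynomials
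$\prod_{ij\in E}(X_i-X_j)$.

\section{Preliminaries}

\subparagraph*{Complexity classes}
Hardness refers to logspace many-one reductions, except in
Proposition~\ref{prop:turing}. In the notation of counting quantifiers, we
have $\PP^\NP=\cc\exists\p$ by~\cite{Tor91} and $\PP^\PP=\cc\cne\p$
by~\cite{FMM}. We only need the resulting complete problems.

\begin{lem}[{\cite[Section 4]{FMM}}]\label{lem:sat}
Let $F(\bar x,\bar y)$ be a 3-CNF formula and let $k,\ell\in\mathbb N$ be
given in binary.
\begin{enumerate}
\item It is $\PP^\PP$-complete to decide whether, for at least $k$ assignments
to $\bar x$, the number of satisfying assignments to $\bar y$ differs from
$\ell$.
\item It is $\PP^\NP$-complete to decide whether, for at least $k$ assignments
to $\bar x$, there is a satisfying assignment to $\bar y$.
\end{enumerate}
\end{lem}

\begin{lem}[\cite{CDL01,HAB02}]\label{lem:logspace}
The product of a list of binary integers can be computed in logarithmic space.
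\end{lem}

By substituting a large power of two for the variable, we can therefore also
multiply, in logarithmic space, a list of univariate polynomials given by
their sequences of nonnegative integer coefficients. In particular, we can
compute binomial coefficients with unary arguments.

\subparagraph*{Arithmetic formulas}
Polynomials have integer coefficients, and linear forms are homogeneous. We
write $[\mu]f$ for the coefficient of the monomial $\mu$ in $f$, and $\mu(v)$
for the exponent of the variable $v$ in $\mu$. The monomials of $f$ are those
with nonzero coefficient. Their number is $\mon(f)$, and $\ml(f)$ is the
number of multilinear ones.

\problem{CountMon}{An arithmetic circuit computing a polynomial $f$, and
$k\in\mathbb N$ in binary.}{Is $\mon(f)\ge k$?}

\begin{lem}[{\cite[Theorems 4.3 and 4.4]{FMM}}]\label{lem:upper}
\pn{CountMon} is in $\PP^\PP$. For monotone circuits it is in $\PP^\NP$.
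\end{lem}

Our formulas have unbounded fan-in, and we name their shapes by listing the
layers from the output down. The leaves are variables, negated variables or
the constants $\pm1$. A formula is \emph{monotone} if its leaves are variables
or $1$. A product of linear forms with unary coefficients is thus a
$\Pi\Sigma$ formula. In~\cite{FMM} the leaves are variables or $-1$, so that a
negation costs a multiplication gate. At the end of
Section~\ref{sec:monotone} we show that our main theorem gives the optimal
depth under that convention too.

\subparagraph*{Products of linear forms}
We need two algebraic lemmas. The first uses the sign vectors of even parity,
as do the polarization formula and the gadget of Cai, F\"urer and
Immerman~\cite{CFI92}. For $q\ge2$ put
\[
 K_q(z;a_1,\dots,a_q)=
 \prod_{\substack{\epsilon\in\{-1,1\}^q\\ \epsilon_1\cdots\epsilon_q=1}}
 (z+\epsilon_1a_1+\dots+\epsilon_qa_q).
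\]

\begin{lem}\label{lem:parity}
We have $K_q=G_0+a_1\cdots a_q\,G_1$ with homogeneous
$G_0,G_1\in\mathbb Z[z,a_1^2,\dots,a_q^2]$. At $a_1=\dots=a_q=0$ these
polynomials become
\[
 z^{2^{q-1}}\qquad\text{and}\qquad(-2)^{q-1}(q-1)!\;z^{2^{q-1}-q},
\]
respectively.
\end{lem}

\begin{proof}
Negating two of the $a_i$ permutes the factors of $K_q$. Hence, in each
monomial of $K_q$, the exponents of $a_1,\dots,a_q$ all have the same parity.
This gives the decomposition and the value of $G_0$.

For the value of $G_1$, put $z=1$ and work in
$\mathbb Q[a_1,\dots,a_q]/(a_1^2,\dots,a_q^2)$. In this ring
\[
 \log K_q=\sum_{\emptyset\ne J\subseteq\{1,\dots,q\}}
 (-1)^{|J|-1}(|J|-1)!\,
 \Bigl(\sum_\epsilon\prod_{i\in J}\epsilon_i\Bigr)\prod_{i\in J}a_i .
\]
If $|J|<q$, the inner sum vanishes, as one sees by changing one sign inside
$J$ and one outside. If $|J|=q$, it equals $2^{q-1}$. Exponentiating gives
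$K_q=1+(-2)^{q-1}(q-1)!\,a_1\cdots a_q$ in the quotient ring.
\end{proof}

For a monomial $\mu$, define a linear map $E_\mu$ from polynomials to integers
by
\[
 E_\mu\Bigl(\prod_v v^{\beta_v}\Bigr)
 =\prod_v\mu(v)\,(\mu(v)-1)\cdots(\mu(v)-\beta_v+1).
\]
We have $E_\mu(fg)=E_\mu(f)E_\mu(g)$ whenever $f$ and $g$ share no variable.
Let $v,v'$ be distinct variables, and let $\sigma$ be a sum of distinct
variables whose exponents in $\mu$ add up to $s$. Directly from the
definition,
\begin{equation}\label{eq:values}
\begin{gathered}
 E_\mu(\sigma)=s,\qquad E_\mu(\sigma^2)=s(s-1),\qquad
 E_\mu(v-v')=\mu(v)-\mu(v'),\\
 E_\mu\bigl((v-v')^2\bigr)=-2\mu(v)\quad\text{if }\mu(v)=\mu(v').
\end{gathered}
\end{equation}

\begin{lem}\label{lem:modp}
Let $\mu$ be a monomial of degree $d$, let $p>d$ be prime, and let $\Lambda$
be a linear form congruent modulo $p$ to the sum of all variables. If $f$ is
homogeneous of degree $e\le d$, then $p$ divides $[\mu](f\Lambda^{d-e})$ if
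and only if $p$ divides $E_\mu(f)$.
\end{lem}

\begin{proof}
Applying the multinomial theorem to each monomial of $f$ gives
\[
 \Bigl(\prod_v\mu(v)!\Bigr)\,[\mu](f\Lambda^{d-e})
 \equiv(d-e)!\,E_\mu(f)\pmod p .
\]
None of the factorials is divisible by $p$.
\end{proof}

\section{Counting multilinear monomials}\label{sec:ml}

We begin with an intermediate problem, in which the unwanted monomials are
simply not counted. The constructions in this section follow the usual pattern
of gadget reductions to the permanent, which goes back to
Valiant~\cite{Val79}.

\problem{CountMLMon}{An arithmetic circuit computing a polynomial $f$, and
$k\in\mathbb N$ in binary.}{Is $\ml(f)\ge k$?}

Let $F(\bar x,\bar y)$ be a Boolean circuit with $\bar x=(x_1,\dots,x_n)$.
After a logspace transformation, it consists of input nodes with one outgoing
wire, copy nodes with one incoming and two outgoing wires, NAND nodes with two
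incoming wires and one outgoing wire, and sinks with one incoming wire. One of
the sinks is the output.

Introduce variables $X_{i,0},X_{i,1}$ for each $x_i$ and $Y_{u,0},Y_{u,1}$ for
each wire $u$. At a node $\nu$, and for $b\in\{0,1\}$, let $u_b$ stand for
$Y_{u,b}$ if $u$ leaves $\nu$ and for $Y_{u,1-b}$ if $u$ enters $\nu$. Fix
integers $\lambda_0,\lambda_1$ and define $h_\nu$ as follows.
\begin{center}
\begin{tabular}{ll}
node $\nu$ & $h_\nu$\\ \hline
input $x_i$, with wire $u$ & $X_{i,0}u_0+X_{i,1}u_1$\\
output, with wire $u$ & $\lambda_0u_0+\lambda_1u_1$\\
any other input or sink, with wire $u$ & $u_0+u_1$\\
copy, with wires $u,v,w$ & $u_0v_0w_0+u_1v_1w_1$\\
NAND from $u,v$ to $w$ & $(u_0v_0+u_0v_1+u_1v_0)w_1+u_1v_1w_0$
\end{tabular}
\end{center}

\begin{lem}\label{lem:network}
The number $\ml(\prod_\nu h_\nu)$ equals the number of assignments to $\bar x$
for which $\sum_{\bar y}\lambda_{F(\bar x,\bar y)}\ne0$.
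\end{lem}

\begin{proof}
The terms of $h_\nu$ correspond to the values on the wires of $\nu$ that
respect the operation of $\nu$. Choose a term at every node. If the tail of a
wire $u$ gives it the value $b$ and its head gives it the value $b'$, then $u$
contributes $Y_{u,b}Y_{u,1-b'}$. This is multilinear exactly when $b=b'$. The
multilinear products of terms therefore correspond to the computations of $F$,
and their sum is
\[
 \prod_uY_{u,0}Y_{u,1}\cdot\sum_{\bar x}
 \Bigl(\sum_{\bar y}\lambda_{F(\bar x,\bar y)}\Bigr)
 \prod_{i=1}^nX_{i,x_i}.\qedhere
\]
\end{proof}

\begin{defi}
A \emph{block product} is a product $H=g_1\cdots g_r$ of $r\ge2$ nonzero
linear forms with coefficients in $\{-1,0,1\}$, together with a partition of
its variables into $r$ blocks of size one or two, such that every multilinear
monomial of $H$ contains exactly one variable from each block.
\end{defi}

\begin{prop}\label{prop:block}
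\pn{CountMLMon} is $\PP^\PP$-hard for block products.
\end{prop}

\begin{proof}
Let $(F,k,\ell)$ be an instance of the first problem in Lemma~\ref{lem:sat}.
We may assume $\ell\le2^{|\bar y|}$, since otherwise the answer depends only
on whether $k\le2^n$. Define a circuit $F'(\bar x,\bar y,b)$ that computes
$F(\bar x,\bar y)$ when $b=0$ and, when $b=1$, tests whether the binary number
$\bar y$ is at least $\ell$. If $F(\bar x,\cdot)$ has $s$ satisfying
assignments, then
\[
 \sum_{\bar y,b}(-1)^{F'(\bar x,\bar y,b)}=2(\ell-s).
\]
Construct the $h_\nu$ for $F'$ with $(\lambda_0,\lambda_1)=(1,-1)$. By
Lemma~\ref{lem:network}, the instance is positive exactly when
$\ml(\prod_\nu h_\nu)\ge k$.

Each nonlinear $h_\nu$ is a sum of two products of linear forms. For copy
nodes this is the definition. For NAND nodes and for the inputs $x_i$ we use,
respectively,
\begin{align}
 h_\nu&=(u_0+u_1)(v_0+v_1)w_1+u_1v_1(w_0-w_1),\notag\\
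 2h_\nu&=(X_{i,0}+X_{i,1})(u_0+u_1)+(X_{i,0}-X_{i,1})(u_0-u_1).
 \label{eq:input}
\end{align}
We remove these sums in two rounds, using fresh auxiliary variables for every
replacement. First replace each cubic expression $f_1f_2f_3+f'_1f'_2f'_3$ by
\[
 (f_1Q_1+f'_1Q_2)(f_2Q_2+f'_2Q_3)(f_3Q_3+f'_3Q_1).
\]
As a polynomial in $Q_1,Q_2,Q_3$, this has the original expression as its
coefficient of $Q_1Q_2Q_3$. (It is the truth-setting cycle from the reduction
to three-dimensional matching~\cite{GJ79}.) Next replace each quadratic
expression $f_1f_2+f_3f_4$, whether it comes from the first round or
from~\eqref{eq:input}, by
\[
 (f_1+Q+Q')(f_2+Q+Q')(f_3+Q-Q')(f_4-Q+Q').
\]
Since $(Q+Q')(Q-Q')$ has no term $QQ'$, the coefficient of $QQ'$ here is
$2(f_1f_2+f_3f_4)$.

We obtain a product $H$ of linear forms with coefficients in $\{-1,0,1\}$.
Viewed as a polynomial in the auxiliary variables, it has a power of two times
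$\prod_\nu h_\nu$ as the coefficient of their product. Take the pairs
$\{X_{i,0},X_{i,1}\}$ as blocks and make every other variable a block by
itself. The degree of $\prod_\nu h_\nu$ is $n$ plus twice the number of wires,
and each replacement raises the degree by the number of variables it
introduces. So the degree of $H$ equals the number of blocks.

The variables $X_{i,0},X_{i,1}$ occur in only two factors of $H$.
By~\eqref{eq:input}, the part of the product of these two factors that is
quadratic in $X_{i,0},X_{i,1}$ is $X_{i,0}^2-X_{i,1}^2$. Hence no monomial of
$H$ is divisible by $X_{i,0}X_{i,1}$. A multilinear monomial of $H$ thus has
at most one variable from each block, and by its degree it has exactly one. So
$H$ is a block product. In particular its multilinear monomials contain all
auxiliary variables, and $\ml(H)=\ml(\prod_\nu h_\nu)$. All replacements are
local and can be done in logarithmic space.
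\end{proof}

If many queries are allowed, interpolation now takes us to \pn{CountMon}.

\begin{prop}\label{prop:turing}
\pn{CountMon} is $\PP^\PP$-complete under polynomial-time Turing reductions
for products of linear forms with coefficients in $\{-1,0,1\}$.
\end{prop}

\begin{proof}
Let $H$ be a block product of degree $r$, and obtain $H_t$ by replacing each
variable with a sum of $t$ fresh variables. Distinct monomials of $H$ expand
into disjoint sets of monomials, so
\[
 \mon(H_t)=\sum_{\mu:\,[\mu]H\ne0}\ \prod_v
 \frac{t(t+1)\cdots(t+\mu(v)-1)}{\mu(v)!}.
\]
The right side is a polynomial in $t$ of degree at most $r$, and its value at
$t=-1$ is $(-1)^r\ml(H)$. We find its values at $t=1,\dots,r+1$ by binary
search and interpolate. Proposition~\ref{prop:block} and Lemma~\ref{lem:upper}
finish the proof.
\end{proof}

\section{Counting monomials at depth two}\label{sec:main}

We now give a many-one reduction, which also removes all minus signs but one.

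\begin{prop}\label{prop:reduction}
Given a block product $H$, one can compute in logarithmic space integers
$N_0\ge0$ and $N_1\ge1$ and a formula $P=(X-X')L_1\cdots L_s$, in which each
$L_i$ is a sum of variables, such that
\[
 \mon(P)=N_0+N_1\ml(H).
\]
\end{prop}

We construct $P$, describe its monomials in three lemmas, and then count them.

\subparagraph*{The construction}
Let $H=g_1\cdots g_r$ and put $m=4r-3$. Besides the variables of $H$, we use a
pair $S_i,T_i$ for each $1\le i\le m$, a \emph{cell} of four variables
$U_j,V_j,W_j,W'_j$ for each $1\le j<r$, and one further variable $Z$. Write
\[
 A_i=S_i-T_i,\qquad B_j=U_j-V_j,\qquad C_j=W_j-W'_j .
\]
We define $m$ \emph{tests} $t_i=t'_it''_i$, each a product of two linear
forms.
\begin{itemize}
\item The first $3r-2$ are the \emph{square tests} $\sigma\cdot\sigma$. Here
$\sigma$ ranges over the $r$ sums of the variables in a block of $H$, and over
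the $2(r-1)$ variables $W_j,W'_j$.
\item The last $r-1$ are the \emph{balance tests} $B_j\cdot(W_j+W'_j)$.
\end{itemize}
Put $d=40r-39$ and let $p$ be the least prime greater than $d$. By Bertrand's
postulate, $p\le2d$. Let $\Lambda$ be $p^2+1$ times the sum of all variables,
and abbreviate
\[
 K(a_1,\dots,a_q)=K_q(\Lambda;pa_1,\dots,pa_q).
\]
We use the following \emph{gadgets}, each of which has a label and a weight.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllc}
gadget & & label & weight\\ \hline
$\link_i=K(pA_i,pA_{i+1})$ & $1\le i<m$ & $A_iA_{i+1}$ & 4\\
$\test_i=K(A_i,t'_i,t''_i)$ & $1\le i\le m$ & $A_it_i$ & 3\\
$\step_1=K(A_m,g_1,B_1,C_1)$ & & $A_mg_1B_1C_1$ & 4\\
$\step_j=K(B_{j-1},C_{j-1},g_j,B_j,C_j)$ & $1<j<r$
 & $B_{j-1}C_{j-1}g_jB_jC_j$ & 5\\
$\step_r=K(B_{r-1},C_{r-1},g_r)$ & & $B_{r-1}C_{r-1}g_r$ & 3
\end{tabular}
\end{center}
We also use $\link_m$ as a second name for $\step_1$. Define
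\[
 P=A_1\cdot\prod_{i=1}^{m-1}\link_i\cdot\prod_{i=1}^m\test_i\cdot
 \prod_{j=1}^r\step_j .
\]
This is a product of $1+2(m-1)+4m+8+16(r-2)+4=d$ linear forms. In each linear
factor of a gadget, every coefficient differs from $p^2+1$ by at most
$\max(p^2,2p)=p^2$, so it lies between $1$ and $2p^2+1$. Thus $P$ has the
shape required in Proposition~\ref{prop:reduction}, with $X-X'=S_1-T_1$, and
it can be written down in logarithmic space.

\subparagraph*{Expanding a coefficient}
By Lemma~\ref{lem:parity}, a gadget of weight $w$ can be written as
\[
 \Gamma_0+p^w\cdot(\text{its label})\cdot\Gamma_1,
\]
where $\Gamma_0,\Gamma_1$ are integer polynomials in $\Lambda$ and in the
squares of the arguments of the gadget. Since $q\le5<p$, each of them is
congruent modulo $p$ to a power of $\Lambda$ times an integer prime to $p$.
Multiplying out, we get
\[
 P=\sum_Ip^{w(I)}M_IR_I .
\]
Here $I$ ranges over the sets of gadgets, $w(I)$ is the total weight of $I$,
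and $M_I$ is $A_1$ times the product of the labels in $I$. The polynomial
$R_I$ is the product of the $\Gamma_1$ of the gadgets in $I$ and the
$\Gamma_0$ of the others. Modulo $p$ it is a nonzero multiple of
$\Lambda^{d-\deg M_I}$. It is also invariant under each of the exchanges
$S_i\leftrightarrow T_i$ and $U_j\leftrightarrow V_j$, because such an
exchange fixes $\Lambda$ and fixes or negates every argument of every gadget.

Fix a monomial $\mu$ of degree $d$ and put $\gamma_I=[\mu](M_IR_I)$, so that
\begin{equation}\label{eq:expansion}
 [\mu]P=\sum_Ip^{w(I)}\gamma_I .
\end{equation}
We say that $I$ \emph{contributes} if $\gamma_I\ne0$. A polynomial is
\emph{dead} if none of its monomials divides $\mu$. A difference $v-v'$ of two
variables is \emph{balanced} if $\mu(v)=\mu(v')$. It is dead exactly when
$\mu(v)=\mu(v')=0$. We have three rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $M_I$ is a multiple of a dead polynomial, then $\gamma_I=0$.
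\item If some $A_i$ or $B_j$ is balanced and occurs an odd number of times
among the linear factors of $M_I$, then $\gamma_I=0$.
\item If $E_\mu(M_I)$ is prime to $p$, then so is $\gamma_I$.
\end{enumerate}
Rule (R1) holds because multiples of dead polynomials are dead. For (R2),
exchanging the two variables fixes $\mu$ and $R_I$ and negates $M_I$. Rule
(R3) follows from Lemma~\ref{lem:modp}.

We say that the test $t_i$ \emph{fires} if $E_\mu(t_i)\ne0$.
By~\eqref{eq:values}, a square test fires exactly when its variables have
total exponent at least two. The balance test $B_j(W_j+W'_j)$ fires exactly
when $B_j$ is unbalanced and $\mu(W_j)+\mu(W'_j)\ge1$. In both cases
$E_\mu(t_i)$ is then a product of two nonzero integers of absolute value at
most $d$, so it is prime to $p$.

The next lemma says that tests which do not fire make no contribution to
\eqref{eq:expansion}, at any power of $p$. This is the reason for the
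variables $W_j,W'_j$.

\begin{lem}\label{lem:silent}
If none of $t_1,\dots,t_i$ fires, then no contributing set contains $\test_i$.
\end{lem}

\begin{proof}
A square test that does not fire is dead, so (R1) applies. Now let
$t_i=B_j(W_j+W'_j)$, and suppose that a contributing set $I$ contains
$\test_i$. All square tests come before $t_i$, so $\mu(W_j),\mu(W'_j)\le1$.
Hence
\[
 (W_j+W'_j)\,C_j=W_j^2-(W'_j)^2
\]
is dead. The labels of $\step_j$ and $\step_{j+1}$ both contain $C_j$, so by
(R1) neither gadget is in $I$. Consequently $B_j$ occurs exactly once in
$M_I$, and by (R2) it is unbalanced. By (R1), $W_j+W'_j$ is not dead. So $t_i$
fires, a contradiction.
\end{proof}

\subparagraph*{The monomials of $P$}
We go through $i=1,\dots,m$ and say that $\mu$ \emph{stops} at the first $i$
for which one of the following mutually exclusive cases holds:
\begin{enumerate}[label=(\alph*)]
\item $A_i$ is unbalanced;
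\item $A_i$ is dead;
\item $A_i$ is balanced and not dead, and $t_i$ fires.
\end{enumerate}
If there is no such $i$, we say that $\mu$ \emph{passes}.

\begin{lem}\label{lem:stop}
If $\mu$ does not stop at any of $1,\dots,h$, then every contributing set
contains $\link_1,\dots,\link_h$ and none of $\test_1,\dots,\test_h$. If $\mu$
stops in case (a) or (c), then $[\mu]P\ne0$. If it stops in case (b), then
$[\mu]P=0$.
\end{lem}

\begin{proof}
We prove the first statement by induction on $h$. Let $I$ contribute.
Lemma~\ref{lem:silent} excludes $\test_h$. There is one occurrence of $A_h$ in
$M_I$ from the initial factor if $h=1$, and from $\link_{h-1}$ if $h>1$. Since
$A_h$ is balanced, (R2) requires a second occurrence, and only $\link_h$ can
supply it.

Now suppose that $\mu$ stops at $i$. Every contributing set contains
$I_0=\{\link_1,\dots,\link_{i-1}\}$, and
\[
 M_{I_0}=A_1^2\cdots A_{i-1}^2A_i .
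\]
For $h<i$, the value $E_\mu(A_h^2)=-2\mu(S_h)$ is prime to $p$, since
$1\le\mu(S_h)\le d$.

In case (a), $E_\mu(A_i)$ is prime to $p$ as well, and by (R3) so is
$\gamma_{I_0}$. Every other contributing set has larger weight than $I_0$.
By~\eqref{eq:expansion}, $[\mu]P$ is not divisible by $p^{w(I_0)+1}$, so it is
nonzero.

In case (b), $M_I$ is a multiple of the dead polynomial $A_i$ for every
$I\supseteq I_0$. Hence no set contributes.

In case (c), (R2) shows that every contributing set also contains $\test_i$,
of weight $3$, or $\link_i$, of weight $4$. Put $I_1=I_0\cup\{\test_i\}$. Then
$M_{I_1}=A_1^2\cdots A_i^2\,t_i$, so $\gamma_{I_1}$ is prime to $p$ by (R3).
Every other contributing set has larger weight than $I_1$, and again
$[\mu]P\ne0$.
\end{proof}

Write $\mu_H$ for the restriction of $\mu$ to the variables of $H$.

\begin{lem}\label{lem:pass}
Suppose that $\mu$ passes. Then $[\mu]P\ne0$ if and only if both of the
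following hold:
\begin{enumerate}[label=(\roman*)]
\item $\mu(U_j)=\mu(V_j)\ge1$ and $\mu(W_j)=\mu(W'_j)=1$ for all $j$;
\item $\mu_H$ is a multilinear monomial of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ contribute. By Lemma~\ref{lem:stop}, it contains no test gadget and
all the links, including $\link_m=\step_1$. Suppose that $\step_j\in I$ for
some $j<r$. By (R1), $C_j$ is not dead, so $\mu(W_j)+\mu(W'_j)\ge1$. The
balance test of cell $j$ does not fire, so $B_j$ is balanced. Now (R2) forces
$\step_{j+1}\in I$. By induction, the only set that can contribute is the set
$I^*$ of all links and all steps. Thus $[\mu]P=p^{w(I^*)}\gamma_{I^*}$, where
\[
 M_{I^*}=D\cdot H,\qquad D=\prod_{i=1}^mA_i^2\prod_{j=1}^{r-1}B_j^2C_j^2 .
\]
No square test fires. Hence $\mu(W_j),\mu(W'_j)\le1$ for all $j$, and $\mu_H$
is multilinear of degree at most $r$.

Assume $\gamma_{I^*}\ne0$. By (R1), none of $C_j^2$, $B_j$ and $H$ is dead.
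The first fact gives $\mu(W_j)=\mu(W'_j)=1$. We saw that $B_j$ is balanced, so
(i) holds. Some monomial of $H$ divides $\mu_H$. It has degree $r$, so it
equals $\mu_H$, and (ii) holds.

Conversely, assume (i) and (ii), and let $c=[\mu_H]H\ne0$. The polynomial
$H-c\mu_H$ is dead, so
\[
 \gamma_{I^*}=c\cdot[\mu](D\,\mu_H\,R_{I^*}).
\]
By~\eqref{eq:values},
\[
 E_\mu(D\,\mu_H)=\prod_{i=1}^m\bigl(-2\mu(S_i)\bigr)
 \prod_{j=1}^{r-1}4\mu(U_j),
\]
which is prime to $p$. By Lemma~\ref{lem:modp}, $[\mu](D\,\mu_H\,R_{I^*})$ is
prime to $p$, and in particular nonzero. So $\gamma_{I^*}\ne0$, whether or not
$p$ divides $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $N_0$ be the number of monomials of degree $d$ that stop in case (a) or
(c). By Lemma~\ref{lem:stop}, these are exactly the monomials of $P$ that do
not pass.

By Lemma~\ref{lem:pass}, a monomial of $P$ that passes is specified by a
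multilinear monomial of $H$ and the $5r-4$ positive integers $\mu(S_i)$ and
$\mu(U_j)$. The variable $Z$ takes the remaining degree, so twice the sum of
these integers must be at most $d-r-2(r-1)=37(r-1)$. Conversely, every such
choice passes, because a multilinear monomial of a block product has one
variable in each block. It therefore gives a monomial of $P$. Hence
$\mon(P)=N_0+N_1\ml(H)$ with
\[
 N_1=\binom{\lfloor37(r-1)/2\rfloor}{5r-4},
\]
which is positive for $r\ge2$.

It remains to compute $N_0$. Partition the variables into groups: the blocks
of $H$, the pairs $\{S_i,T_i\}$, the cells, and $\{Z\}$. Each group has at
most four variables, and each test involves only one group. Fix an index $i$
and one of the cases (a) and (c). The statement that $\mu$ stops at $i$ in
this case is a conjunction of conditions on individual groups. For each group,
form the univariate polynomial whose coefficient in degree $e\le d$ counts the
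exponent vectors of sum $e$ that satisfy the conditions on that group. This
takes logarithmic space, by enumeration of at most $(d+1)^4$ vectors. The
coefficient in degree $d$ of the product of these polynomials counts the
monomials that stop at $i$ in the chosen case. It is computable in logarithmic
space by Lemma~\ref{lem:logspace}, and $N_0$ is the sum of these $2m$ numbers.
\end{proof}

\begin{thm}\label{thm:main}
\pn{CountMon} is $\PP^\PP$-complete for $\Pi\Sigma$ formulas. It remains so
for formulas $(X-X')L_1\cdots L_s$ in which each $L_i$ is a sum of variables.
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For a block product $H$,
Proposition~\ref{prop:reduction} gives $\ml(H)\ge k$ if and only if
$\mon(P)\ge N_0+N_1k$. Hardness follows from Proposition~\ref{prop:block}.
\end{proof}

\section{Monotone formulas}\label{sec:monotone}

Without cancellations the previous construction is not available. Instead we
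put the factors on a path and allow each of them to be replaced by an
arbitrary monomial, provided that it claims an adjacent edge. The pigeonhole
principle will protect the monomials that we want to count.

\begin{thm}\label{thm:monotone}
\pn{CountMon} is $\PP^\NP$-complete for monotone $\Pi\Sigma\Pi$ formulas, even
if the bottom products have bounded fan-in.
\end{thm}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For hardness, take an instance
$(F,k)$ of the second problem in Lemma~\ref{lem:sat} and construct the
polynomials $h_\nu$ with $(\lambda_0,\lambda_1)=(0,1)$. They are sums of
monomials. Multiply each by fresh variables until it has degree three. This
gives homogeneous cubics $h_1,\dots,h_r$ with $r\ge2$, and by
Lemma~\ref{lem:network} the instance is positive exactly when
$\ml(h_1\cdots h_r)\ge k$. Call their variables $Y_1,\dots,Y_N$. Let $\Phi$ be
the sum of all cubic monomials in these variables, and let $\Psi$ be the sum
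of those that are not multilinear.

Put $J=\{\pm1,\pm4\}$ and $J'=\{\pm2,\pm3,\pm5,\pm6,\pm7\}$. Then
\begin{equation}\label{eq:sumset}
 J+J'=\{-11,\dots,11\}\setminus\{0\}.
\end{equation}
Indeed, the sets are symmetric and disjoint, $\pm1+J'$ covers $1,\dots,8$, and
$4+J'$ covers $9,10,11$. Introduce variables $T_1,\dots,T_{r-1}$ and define
\begin{align*}
 a_j&=\sum_{e\in J'}T_{j-1}^e,& \bar a_j&=T_{j-1} &&(1<j\le r),\\
 b_j&=\sum_{e\in J}T_j^e,& \bar b_j&=T_j^2 &&(1\le j<r),
\end{align*}
together with $a_1=b_r=0$ and $\bar a_1=\bar b_r=1$. Consider the Laurent
polynomials
\[
 f_j=h_j+(a_jb_j+a_j\bar b_j+\bar a_jb_j)\,\Phi+\bar a_j\bar b_j\,\Psi .
\]
Say that a term of $f_j$ \emph{claims} $T_{j-1}$ if it uses $a_j$, and that it
claims $T_j$ if it uses $b_j$. A term that claims a variable may carry any
cubic monomial in the $Y_i$.

In $f_1\cdots f_r$, the variable $T_j$ comes only from $f_j$ and $f_{j+1}$,
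and its exponent lies in $\{-11,\dots,11\}$. If both chosen terms claim it,
then by~\eqref{eq:sumset} the possible exponents are exactly the nonzero ones.
Exponent zero can be obtained with only the term of $f_j$ claiming it, as
$-1+1$, and with only the term of $f_{j+1}$ claiming it, as $2-2$. Let
$\bar e\in\{-11,\dots,11\}^{r-1}$ and let $\mu$ be a monomial of degree $3r$
in the $Y_i$. We determine when $\mu\prod_jT_j^{e_j}$ occurs in
$f_1\cdots f_r$.

Suppose first that $e_{j_0}\ne0$ for some $j_0$. Let both neighbors claim each
$T_j$ with $e_j\ne0$. If $e_j=0$, let $T_j$ be claimed only by $f_j$ when
$j<j_0$, and only by $f_{j+1}$ when $j>j_0$. Then each $f_j$ with $j\le j_0$
claims $T_j$, and each $f_j$ with $j>j_0$ claims $T_{j-1}$. All factors use
$\Phi$, so every $\mu$ occurs.

Suppose next that $\bar e=0$ and $\mu$ is not multilinear. Let every $T_j$ be
claimed only by $f_{j+1}$. This produces all monomials of $\Psi\Phi^{r-1}$,
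and $\mu$ is one of them.

Finally, suppose that $\bar e=0$ and $\mu$ is multilinear, and consider a
choice of terms producing $\mu$. A term of $f_j$ outside $h_j$ has nonzero
exponent in each adjacent variable $T_{j-1},T_j$. If such a term is chosen,
the neighboring terms must cancel these exponents, so they too lie outside
$h_{j-1}$ and $h_{j+1}$. By induction, none of the $r$ terms comes from an
$h_j$. None uses $\Psi$, since $\mu$ is multilinear. So each of them claims a
variable. There are only $r-1$ variables $T_j$, hence one is claimed twice and
has nonzero exponent, a contradiction. Therefore $\mu$ occurs exactly when it
occurs in $h_1\cdots h_r$.

Adding up the three cases gives
\[
 \mon(f_1\cdots f_r)=23^{r-1}\binom{N+3r-1}{3r}-\binom N{3r}
 +\ml(h_1\cdots h_r).
\]
Multiply $f_j$ by $T_{j-1}^7T_j^4$, where $T_0=T_r=1$. This removes the
negative exponents and does not change the number of monomials of the product.
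Each factor is now a sum of $O(N^3)$ monomials of bounded degree. The formula
and, by Lemma~\ref{lem:logspace}, the new threshold can be computed in
logarithmic space.
\end{proof}

The remaining monotone shapes are covered by a simple observation.

\begin{prop}\label{prop:easy}
\pn{CountMon} is in $\PP$ for monotone $\Sigma\Pi\Sigma$ formulas, and in
particular for monotone formulas of depth two.
\end{prop}

\begin{proof}
A monomial $\mu$ occurs in a monotone sum exactly when it occurs in one of the
summands. Consider a summand that is a product of $s\ge\deg\mu$ sums. Take
$\mu(v)$ copies of each variable $v$ and $s-\deg\mu$ copies of the constant
$1$. Then $\mu$ occurs in this product exactly when these $s$ objects can be
matched bijectively to the $s$ sums, each to a sum that contains it. So
occurrence can be decided in polynomial time. The number of monomials is
therefore a $\#\p$ function, and comparing it with $k$ is in $\PP$.
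\end{proof}

Consequently the depth in Theorem~\ref{thm:monotone} is optimal unless
$\PP^\NP=\PP$, and the minus sign in Theorem~\ref{thm:main} is necessary
unless $\PP^\PP=\PP$. The depth in Theorem~\ref{thm:main} is optimal unless
$\PP^\PP=\p$, since the monomials of a $\Sigma\Pi$ formula can be listed in
polynomial time.

Finally, consider the convention of~\cite{FMM}, in which the leaves are
variables or $-1$. The polynomial $(X-X')L_1\cdots L_s$ then has formulas of
depth three of both shapes:
\[
 \bigl(X+(-1)X'\bigr)L_1\cdots L_s
 \qquad\text{and}\qquad
 XL_1\cdots L_s+(-1)X'L_1\cdots L_s .
\]
On the other hand, negating all variables in a $\Pi\Sigma$ formula with these
leaves gives, up to a global sign, a monotone formula with the same monomials.
Under that convention, \pn{CountMon} is therefore $\PP^\PP$-complete for both
shapes of depth three, and it is in $\PP$ at depth two.

\begin{thebibliography}{99}

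\bibitem{AGS26}
R.~Andrews, A.~Garg, and \'E.~Schost.
\newblock Hilbert's Nullstellensatz is in the counting hierarchy.
\newblock arXiv:2602.17904, 2026.

\bibitem{CFI92}
J.-Y. Cai, M.~F\"urer, and N.~Immerman.
\newblock An optimal lower bound on the number of variables for graph
identification.
\newblock {\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{CF10}
Z.~Chen and B.~Fu.
\newblock Approximating multilinear monomial coefficients and maximum
multilinear monomials in multivariate polynomials.
\newblock In {\em COCOA 2010}, LNCS 6508, pages 309--323, 2010.

\bibitem{CDL01}
A.~Chiu, G.~Davida, and B.~Litow.
\newblock Division in logspace-uniform $\mathsf{NC}^1$.
\newblock {\em RAIRO Theor. Inform. Appl.}, 35(3):259--275, 2001.

\bibitem{Cur16}
R.~Curticapean.
\newblock Parity separation: A scientifically proven method for permanent
weight loss.
\newblock In {\em ICALP 2016}. arXiv:1511.07480.

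\bibitem{FMM}
H.~Fournier, G.~Malod, and S.~Mengel.
\newblock Monomials in arithmetic circuits: Complete problems in the counting
hierarchy.
\newblock In {\em STACS 2012}, LIPIcs 14, pages 362--373. Journal version in
{\em Computational Complexity}, 24(1):1--30, 2015. Numbering refers to
arXiv:1110.6271.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\newblock {\em Computers and Intractability: A Guide to the Theory of
NP-Completeness}.
\newblock W. H. Freeman, 1979.

\bibitem{HAB02}
W.~Hesse, E.~Allender, and D.~A. Mix Barrington.
\newblock Uniform constant-depth threshold circuits for division and iterated
multiplication.
\newblock {\em J. Comput. Syst. Sci.}, 65(4):695--716, 2002.

\bibitem{MRS14}
M.~Mahajan, B.~V. Raghavendra Rao, and K.~Sreenivasaiah.
\newblock Monomials, multilinearity and identity testing in simple
read-restricted circuits.
\newblock {\em Theor. Comput. Sci.}, 524:90--102, 2014.

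\bibitem{Mei26}
A.~Meiburg.
\newblock $\exists\mathbb R\subseteq\mathsf{CH}$.
\newblock arXiv:2610.10514, 2026.

\bibitem{Tor91}
J.~Tor\'an.
\newblock Complexity classes defined by counting quantifiers.
\newblock {\em J. ACM}, 38(3):753--774, 1991.

\bibitem{Val79}
L.~G. Valiant.
\newblock The complexity of computing the permanent.
\newblock {\em Theor. Comput. Sci.}, 8(2):189--201, 1979.

\end{thebibliography}

\end{document}
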